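\documentclass[a4paper,runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\skp}{\mathsf{skip}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\urg}{\mathsf{urg}}
\newcommand{\df}{\mathsf{def}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\NF}{\mathit{NF}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\Ev}[1]{{\textstyle\bigvee_{#1}}}
\newcommand{\Ad}[1]{{\textstyle\bigwedge_{#1}}}
\newcommand{\Ch}[1]{{\bigcirc_{#1}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Full Abstraction for Urgency Programs\\ under Arbitrary Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Urgency programs, introduced by Keskin, Meyer, and van der Wall, combine recursion with angelic and demonic choices that are resolved in an annotated order. Their contextual preorder for a fixed objective is known to have a complete axiomatization if the objective is right-separating. We remove this hypothesis. One new axiom scheme, whose side condition quantifies over words only, gives a sound and complete axiomatization for every objective and every set of objectives, at every maximal urgency $h$. New axioms are unavoidable: the original ones are incomplete for $a^*b^*$, even after adding all true laws of urgency below $h$. As an application, we show that for $h\geq2$ and an objective given as a DFA, the preorder is coNP-complete on normal forms and coNEXPTIME-complete on recursion-free programs. The previous bound for these programs was $(2h-1)$-EXPTIME.
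\end{abstract}

\section{Introduction}

A verification tool that summarizes the parts of a program has to know when one part can stand in for another. The answer depends on the property being checked. The less the property observes, the more parts may be identified, and the smaller the summaries become. For words, the right identification is the syntactic congruence of the property. For programs, it is contextual equivalence. Since the latter is defined by a quantifier over all program contexts, one looks for axioms that generate it.

We study this question for the urgency programs of Keskin, Meyer, and van der Wall~\cite{KMW}. These are recursive programs in which two players, Eve and Adam, resolve angelic ($\vee$) and demonic ($\wedge$) choices. Each choice carries a number, its urgency, and larger numbers go first. In the play
\[
(a\wedge_1 b).(a\vee_2 b)\quad\to\quad(a\wedge_1 b).b\quad\to\quad a.b\,,
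\]
Eve has to fix the second letter before Adam reveals the first. This mechanism can express imperfect information, context-bounded concurrency, and hyperproperties~\cite{KMW}. A property is a language $O$, called the objective. We write $t\preceq_O s$ if replacing $t$ by $s$ in any program preserves Eve's ability to force a word in $O$.

The axioms given for $\preceq_O$ in~\cite{KMW} are sound for every objective. They are proved complete for \emph{right-separating} objectives, those for which prefixes are never needed to tell two words apart. In that case a program can be tested by appending to it. In general the program sits between two others, and the moves of all three interleave, one urgency after the other. The authors name this interleaving as the obstacle and leave the general case open.

The hypothesis fails for very simple objectives. Our running example is $O=a^*b^*$. For every urgency $u$ it satisfies
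\[
a\wedge_u b\ \preceq_O\ a.b\,,
\]
although neither $a\preceq_O a.b$ nor $b\preceq_O a.b$ holds. Which of Adam's two alternatives is as bad for Eve as $a.b$ depends on the prefix. For $u>1$, the prefix may still be unresolved when Adam has to decide.

Our first contribution is full abstraction without any hypothesis (Theorem~\ref{thm:main}). We replace the specialization axiom of~\cite{KMW} by one scheme (W) and obtain a complete axiomatization for every objective. The same scheme handles any set of objectives, such as all regular ones. As in the axiom it replaces, the objective enters only through membership of words. The idea is that a context matters only where it has to behave differently on a winning and a losing position. Naming these pairs of positions lets us remove the context one urgency at a time, until only words remain.

Our second contribution shows that a smaller repair fails (Theorem~\ref{thm:incomplete}). If $h$ is the maximal urgency, the law $a\wedge_h b\preceq_O a.b$ does not follow from the known axioms, even together with all true laws of lower urgency.

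Our third contribution concerns complexity (Theorems~\ref{thm:conp} and~\ref{thm:conexp}). With a DFA for $O$ in the input, deciding $\preceq_O$ is $(2h-1)$-EXPTIME-complete~\cite{KMW}. We show that the tower of exponentials is due to recursion. For every fixed $h\geq2$, the problem is coNEXPTIME-complete without recursion, and coNP-complete on normal forms.

\paragraph{Structure.} Section~\ref{sec:model} recalls the model and the results we use. Section~\ref{sec:fa} states the new axiom and the main theorems, which are proved in Sections~\ref{sec:elim} to~\ref{sec:incomplete}. The complexity results are stated in Section~\ref{sec:complexity} and proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\section{Programming Model}\label{sec:model}

The material in this section is from~\cite{KMW}. Fix a maximal urgency $h\geq1$, a finite alphabet $\Sigma$, and a set of non-terminals $A$, each with a defining term $\df(A)$. \emph{Terms} are given by
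\[
t\ ::=\ a\mid\skp\mid\err\mid A\mid t.t\mid\Ev uT\mid\Ad uT\,,
\]
where $a\in\Sigma$, $1\leq u\leq h$, and $T$ is a non-empty, possibly infinite set of terms. Terms are well-founded. To make them a set, we bound their depth by a fixed uncountable cardinal above the depths of all defining terms. We write binary choices infix and let $\Ch u$ stand for either choice. A term without non-terminals is \emph{recursion-free}.

Every term is a bracketed concatenation of \emph{factors} that are not themselves concatenations. Letters, $\skp$, and $\err$ have urgency $0$, a choice $\Ch uT$ has urgency $u$, and non-terminals have urgency $h$. The urgency $\urg(t)$ of a term is the maximum over its factors. Terms of urgency $0$ are \emph{words}. We evaluate them in the monoid $\Sigma^*\cup\{\err\}$ with unit $\skp$ and zero $\err$.

\subsection{Semantics}

If $\urg(t)>0$, the \emph{leading} factor of $t$ is the leftmost one of maximal urgency. A move rewrites this factor. Eve replaces $\Ev uT$ by a member of $T$, Adam does the same for $\Ad uT$, and $A$ is replaced by $\df(A)$. Brackets and $\skp$ factors have no effect on the game.

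An \emph{objective} is a language $O\subseteq\Sigma^*$. Eve wins a play if it ends in a word from $O$. We call $t$ \emph{won} (for $O$) if Eve has a winning strategy from $t$, and \emph{lost} otherwise. As in every reachability game, won terms have an ordinal \emph{rank} that decreases along the moves of a suitable winning strategy.

\subsection{Contextual Preorder}

A \emph{context} $C[\bullet]$ is a term with at most one hole. We write $t\preceq_O s$ if, for every context, $C[s]$ is won for $O$ whenever $C[t]$ is. For a set $\OO$ of objectives, $\preceq_\OO$ is the intersection of the relations $\preceq_O$ with $O\in\OO$. The specialized contextual preorder of~\cite{KMW} is the case $\OO=\{O\}$, and the unspecialized one is the case of all objectives. These relations are \emph{precongruences}: preorders that are preserved by contexts.

\begin{figure}[t]
\[
\begin{array}{l@{\quad}l@{\quad}l}
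\text{(L1)}&\Ch u\{t_i\mid i\in I\}\sqsubseteq\Ch u\{s_i\mid i\in I\}&\text{if }t_i\sqsubseteq s_i\text{ for all }i\\[2pt]
\text{(L2)}&\multicolumn{2}{l}{\Ev u\{\Ad uT_i\mid i\in I\}\equiv\Ad u\{\Ev u\{f(i)\mid i\in I\}\mid f\in\prod_iT_i\}}\\[2pt]
\text{(L3)}&t\wedge_u(t\vee_us)\equiv t\equiv t\vee_u(t\wedge_us)&\text{if }\urg(t)\leq u\\[2pt]
\text{(L4)}&\Ch u\{\Ch uT_i\mid i\in I\}\equiv\Ch u\bigcup_iT_i\\[2pt]
\text{(L5)}&t\sqsubseteq t\vee_us&\text{if }\urg(t)\leq u\\[2pt]
\text{(D1)}&t.(\Ch uS)\equiv\Ch u\{t.s\mid s\in S\}&\text{if }\urg(t)<u\\[2pt]
\text{(D2)}&(\Ch uS).t\equiv\Ch u\{s.t\mid s\in S\}&\text{if }\urg(t)\leq u\\[2pt]
\text{(N)}&\Ev v\{\Ch uS\}\equiv\Ev v\{\Ch vS\}&\text{if }v<u\\[2pt]
\text{(E)}&\err\sqsubseteq t\\[2pt]
\text{(M)}&w\equiv w'&\text{if the words have equal value}\\[2pt]
\text{(F1)}&A\equiv\df(A)\\[2pt]
\text{(F2)}&B\sqsubseteq B\theta&\text{if }\df(A)\theta\sqsubseteq A\theta\text{ for all }A
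\end{array}
\]
\caption{The base axioms of~\cite{KMW}. Here $\equiv$ means $\sqsubseteq$ in both directions, and $\theta$ substitutes terms for the non-terminals.}\label{fig:ax}
\end{figure}

Let $\sqsubseteq$ be the least precongruence closed under the \emph{base axioms} in Figure~\ref{fig:ax}. From (L1) and (L3) we get $t\vee_ut\equiv t\vee_u(t\wedge_u(t\vee_ut))\equiv t$ and its dual, that is,
\begin{equation}\label{eq:single}
\Ch u\{t\}\equiv t\qquad\text{if }\urg(t)\leq u.
\end{equation}
\emph{Normal forms} are defined by $\NF_0=\Sigma^*\cup\{\err\}$ and by letting $\NF_u$ consist of the terms
\[
\Ev u\{\Ad uT_i\mid i\in I\}\qquad\text{with }I\neq\emptyset\text{ and }\emptyset\neq T_i\subseteq\NF_{u-1}.
\]
We use the following two facts without proof.

\begin{proposition}[{\cite[Sections 4 and 5]{KMW}}]\label{prop:known}
If $t\sqsubseteq s$, then $t\preceq_Os$ for every $O$. For every term $t$ there is $t'\in\NF_h$ with $t\equiv t'$.
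\end{proposition}

To treat a fixed objective, \cite{KMW} adds an axiom on words:
\[
\text{(S)}\qquad w\sqsubseteq w'\qquad\text{if }xwy\in O\text{ implies }xw'y\in O\text{ for all }x,y\in\Sigma^*.
\]
The objective is \emph{right-separating} if this side condition always follows from its special case $x=\varepsilon$. The full abstraction theorems of~\cite{KMW} say that the base axioms are complete for the set of all objectives, and that together with (S) they are complete for each right-separating objective.

\section{Full Abstraction}\label{sec:fa}

Let $\sqsubseteq_\OO$ be the least precongruence closed under the base axioms and the axiom (W) defined below. Our main theorem needs no assumption on the objectives or on the terms.

\begin{theorem}[Full Abstraction]\label{thm:main}
For every $h\geq1$, every set $\OO$ of objectives, and all terms, $t\sqsubseteq_\OO s$ if and only if $t\preceq_\OO s$.
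\end{theorem}

The axiom (W) has instances at every urgency, and those of the top urgency cannot be dropped. Call a term \emph{low} if it is recursion-free and all choices occurring in it have urgency below $h$.

\begin{theorem}[Incompleteness]\label{thm:incomplete}
Let $O=a^*b^*$ and $h\geq1$. Then $a\wedge_hb\preceq_Oa.b$. This inequality is not derivable from the base axioms and \textup{(S)}, even if all true inequalities $t\preceq_Os$ between low terms are added as axioms.
\end{theorem}

We now define (W). For a normal form $\Ev u\{\Ad uT_i\mid i\in I\}$, we call the sets $T_i$ its \emph{clauses}. A \emph{co-clause} is a subset of $\bigcup_iT_i$ that meets every clause.

\begin{definition}
A \emph{sequent} $\Gamma\vdash\Delta$ of level $k$ consists of two sets of triples $(\xi,t,\rho)$ with $t\in\NF_k$. Here $\xi$ is a \emph{prefix label} and $\rho$ a \emph{suffix label}. Labels are mere names.

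A sequent of level $0$ \emph{fails in $O$} if one can assign words $x_\xi,y_\rho\in\Sigma^*$ to its labels so that $x_\xi wy_\rho\in O$ for all $(\xi,w,\rho)\in\Gamma$ and $x_\xi wy_\rho\notin O$ for all $(\xi,w,\rho)\in\Delta$. Otherwise it \emph{holds in $O$}.
\end{definition}

Three syntactic operations turn a sequent $\Gamma\vdash\Delta$ into a new one.
\begin{itemize}
\item The \emph{prefix split} has a fresh prefix label $\alpha\beta$ for each pair of triples $\alpha=(\xi,t,\rho)\in\Gamma$ and $\beta=(\xi,s,\sigma)\in\Delta$ with the same prefix label. It is the sequent
\[
\{(\alpha\beta,t,\rho)\}\ \vdash\ \{(\alpha\beta,s,\sigma)\},
\]
where both sets range over all such pairs.
\item The \emph{suffix split} is defined in the same way, with the roles of prefix and suffix labels exchanged.
\item A \emph{selection} picks a clause of $t$ for each $(\xi,t,\rho)\in\Gamma$ and a co-clause of $t$ for each $(\xi,t,\rho)\in\Delta$. It replaces each triple by all $(\xi,t',\rho)$ with $t'$ in the set picked for it. This lowers the level by one.
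\end{itemize}

\begin{definition}
A \emph{residue} of a sequent of level $k$ is a sequent of level $0$ obtained by $k$ rounds, each consisting of the prefix split, a selection, and the suffix split. For non-empty $T,S\subseteq\NF_k$, let $[T,S]$ be the suffix split of
\[
\{(*,t,*)\mid t\in T\}\ \vdash\ \{(*,s,*)\mid s\in S\}.
\]
The new axiom, for $1\leq u\leq h$ and non-empty $T,S\subseteq\NF_{u-1}$, is
\[
\textup{(W)}\qquad\Ad uT\sqsubseteq\Ev uS\qquad\text{if every residue of $[T,S]$ holds in every }O\in\OO.
\]
\end{definition}

Residues do not depend on the objective. They contain only words and labels, so the side condition mentions neither games nor program contexts.

\begin{example}\label{ex:one}
For $u=1$, the only residue is $[T,S]$ itself. It has one prefix label, and one suffix label for each pair in $T\times S$. It holds in $O$ if and only if
\[
\forall x\ \ \exists w\in T,\ w'\in S\ \ \forall y:\quad xwy\in O\text{ implies }xw'y\in O.
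\]
For singletons this is (S). In the running example, take $T=\{a,b\}$ and $S=\{ab\}$. The condition holds with $w=b$ if $x\in a^*$, and with $w=a$ otherwise.
\end{example}

\begin{example}\label{ex:two}
Let $u=2$ and write $\hat w=\Ev1\{\Ad1\{w\}\}$ for a word $w$. Take $T=\{\hat w_i\mid i\in I\}$ with distinct words $w_i$, and $S=\{\hat w\}$. With $i,j,k$ ranging over $I$, we get
\[
\begin{array}{l@{\qquad}rcl}
[T,S]&\{(*,\hat w_i,i)\}&\vdash&\{(*,\hat w,i)\}\\[2pt]
\text{prefix split}&\{(ij,\hat w_i,i)\}&\vdash&\{(ij,\hat w,j)\}\\[2pt]
\text{selection and suffix split}&\{(ij,w_i,kij)\}&\vdash&\{(ki,w,kij)\}.
\end{array}
\]
The selection is unique. So the side condition says that no words satisfy
\begin{equation}\label{eq:two}
x_{ij}\,w_i\,y_{kij}\in O\quad\text{and}\quad x_{ki}\,w\,y_{kij}\notin O\qquad\text{for all }i,j,k\in I.
\end{equation}
In the running example, $w_1=a$, $w_2=b$, and $w=ab$. The first half of~\eqref{eq:two} forces $x_{12}\in a^*$ and $y_{121}\in b^*$. Then $x_{12}\,ab\,y_{121}\in O$, which contradicts the second half. Hence (W) and~\eqref{eq:single} derive $a\wedge_2b\sqsubseteq_{\{O\}}a.b$.
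\end{example}

\section{Context Elimination}\label{sec:elim}

Fix an objective $O$. Both directions of Theorem~\ref{thm:main} rest on the following characterization.

\begin{proposition}\label{prop:char}
Let $1\leq u\leq h$ and $t,s\in\NF_u$. Then $t\preceq_Os$ if and only if, for every clause $T$ of $t$ and every co-clause $S$ of $s$, all residues of $[T,S]$ hold in $O$.
\end{proposition}

We first record how a leading normal form is played.

\begin{lemma}\label{lem:unfold}
Let $p\in\NF_k$ with $k\geq1$, and let $\urg(l)<k$ and $\urg(r)\leq k$. Then $l.p.r$ is won if and only if $l.p'.r$ is won for all $p'$ in some clause of $p$. It is lost if and only if $l.p'.r$ is lost for all $p'$ in some co-clause of $p$.
\end{lemma}
\begin{proof}
The factor $p$ leads. After Eve has moved to some $\Ad kT_i$, this factor leads again, and Adam picks $p'\in T_i$. This proves the first claim. The second is its negation: every clause contains a $p'$ for which $l.p'.r$ is lost. \qed
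\end{proof}

Next we restrict the contexts. The first step of the proof is the argument behind the context lemma of~\cite{KMW}.

\begin{lemma}\label{lem:context}
Let $1\leq u\leq h$, and let $t$ and $s$ have urgency at most $u$. If $t\not\preceq_Os$, then there are $l\in\NF_{u-1}$ and $r\in\NF_u$ such that $l.t.r$ is won and $l.s.r$ is lost.
\end{lemma}
\begin{proof}
Choose $C$ with $C[t]$ won and $C[s]$ lost so that $C[t]$ has minimal rank. Suppose the hole lies under a choice. Then the two terms have their leading factor in the same place, the same player moves, and the successors are $D[t]$ and $D[s]$ for $D$ in a common set of contexts. Whoever moves, there is a $D$ such that $D[s]$ is lost and $D[t]$ is won with smaller rank. This contradicts minimality. So the hole is a factor, and we may write $C=l.\bullet.r$. By Proposition~\ref{prop:known}, we can take $l,r\in\NF_h$.

Now suppose $l,r\in\NF_k$ with $k\geq u$. By Lemma~\ref{lem:unfold}, a clause of $l$ witnesses that $l.t.r$ is won, and a co-clause of $l$ witnesses that $l.s.r$ is lost. A common element $l'\in\NF_{k-1}$ can replace $l$. If $k=u$, we are done. Otherwise $l'.t$ and $l'.s$ have urgency below $k$. The same argument then replaces $r$ by some $r'\in\NF_{k-1}$, and we repeat. \qed
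\end{proof}

Splits carry out this argument for many positions at once. An \emph{$(i,j)$-refutation} of $\Gamma\vdash\Delta$ assigns terms $l_\xi\in\NF_i$ and $r_\rho\in\NF_j$ to the labels so that $l_\xi.t.r_\rho$ is won for all $(\xi,t,\rho)\in\Gamma$ and lost for all $(\xi,t,\rho)\in\Delta$.

Call a sequent \emph{balanced} if the same prefix labels and the same suffix labels occur on both sides. Selections preserve balance because clauses and co-clauses are non-empty. Splits preserve it because each fresh label occurs on both sides and each old triple has a partner.

\begin{lemma}\label{lem:elim}
Let $\Sq$ be a balanced sequent and $1\leq k\leq h$.
\begin{enumerate}
\item[\textup{(a)}] If $\Sq$ has level $k$, it has a $(k,k)$-refutation if and only if its prefix split has a $(k-1,k)$-refutation.
\item[\textup{(b)}] If $\Sq$ has level $k$, it has a $(k-1,k)$-refutation if and only if one of its selections has one.
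\item[\textup{(c)}] If $\Sq$ has level $k-1$, it has a $(k-1,k)$-refutation if and only if its suffix split has a $(k-1,k-1)$-refutation.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The terms $r_\rho$ stay the same in both directions. Lemma~\ref{lem:unfold} applies to the factor $l_\xi\in\NF_k$ of $l_\xi.t.r_\rho$, because nothing precedes it and $\urg(t.r_\rho)\leq k$.

Take a $(k,k)$-refutation of $\Sq$, and triples $\alpha=(\xi,t,\rho)\in\Gamma$ and $\beta=(\xi,s,\sigma)\in\Delta$. There is a clause of $l_\xi$ all of whose members $l'$ make $l'.t.r_\rho$ won. There is also a co-clause of $l_\xi$ all of whose members make $l'.s.r_\sigma$ lost. Let $l_{\alpha\beta}$ be a common element. These terms refute the prefix split.

Conversely, take a $(k-1,k)$-refutation of the prefix split. Let $\Gamma_\xi$ and $\Delta_\xi$ be the sets of triples with prefix label $\xi$ on the two sides of $\Sq$. Both are non-empty by balance. Define
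\[
l_\xi\ =\ \Ev k\bigl\{\,\Ad k\{l_{\alpha\beta}\mid\beta\in\Delta_\xi\}\ \big|\ \alpha\in\Gamma_\xi\bigr\}\ \in\ \NF_k.
\]
For $\alpha=(\xi,t,\rho)\in\Gamma$, the clause $\{l_{\alpha\beta}\mid\beta\in\Delta_\xi\}$ shows that $l_\xi.t.r_\rho$ is won. For $\beta=(\xi,s,\sigma)\in\Delta$, the co-clause $\{l_{\alpha\beta}\mid\alpha\in\Gamma_\xi\}$ shows that $l_\xi.s.r_\sigma$ is lost.

(b) Here $\urg(l_\xi)<k$ and $\urg(r_\rho)=k$. Apply Lemma~\ref{lem:unfold} to the middle term of each triple.

(c) Here $\urg(l_\xi.t)<k$, so Lemma~\ref{lem:unfold} applies to the factor $r_\rho\in\NF_k$. Repeat the proof of (a) with the terms $r_\rho$ in place of $l_\xi$, keeping the $l_\xi$ fixed. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:char}]
A balanced sequent of level $k$ has a $(k,k)$-refutation if and only if one of its residues fails in $O$. For $k=0$ this is the definition of failure: every label occurs in $\Gamma$, so a refutation cannot assign $\err$ to it. The inductive step is Lemma~\ref{lem:elim}(a), (b), and (c), in this order.

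By Lemma~\ref{lem:context}, $t\not\preceq_Os$ if and only if $\{(*,t,*)\}\vdash\{(*,s,*)\}$ has a $(u-1,u)$-refutation. By Lemma~\ref{lem:elim}(b) and (c), this means that $[T,S]$ has a $(u-1,u-1)$-refutation for some clause $T$ of $t$ and some co-clause $S$ of $s$. Now apply the first paragraph. \qed
\end{proof}

\section{Soundness}\label{sec:sound}

\begin{proposition}[Soundness]\label{prop:sound}
$t\sqsubseteq_\OO s$ implies $t\preceq_\OO s$.
\end{proposition}

The side condition of (W) is in fact necessary as well as sufficient.

\begin{lemma}\label{lem:exact}
For non-empty $T,S\subseteq\NF_{u-1}$, we have $\Ad uT\preceq_O\Ev uS$ if and only if all residues of $[T,S]$ hold in $O$.
\end{lemma}
\begin{proof}
By~\eqref{eq:single} and (L1), the two terms are equivalent to $\Ev u\{\Ad uT\}$ and $\Ev u\{\Ad u\{s\}\mid s\in S\}$. The only clause of the first is $T$, and the only co-clause of the second is $S$. Apply Propositions~\ref{prop:known} and~\ref{prop:char}. \qed
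\end{proof}

\begin{proof}[of Proposition~\ref{prop:sound}]
Fix $O\in\OO$. The precongruence $\preceq_O$ contains the instances of (W) by Lemma~\ref{lem:exact}. By Proposition~\ref{prop:known}, it contains those of the base axioms other than the rules (L1) and (F2). The premises of these rules may now have been derived with (W), so we check that $\preceq_O$ is closed under them. The arguments follow~\cite{KMW}.

For (L1), Lemma~\ref{lem:context} lets us consider only contexts $l.\bullet.r$ with $l\in\NF_{u-1}$ and $r\in\NF_u$. The inserted choice leads in both terms, and the same player moves. The successors are $l.t_i.r$ and $l.s_i.r$, so the premises give the claim.

For (F2), assume $\df(A)\theta\preceq_OA\theta$ for all $A$. We show for all terms $l,p,r$ that $l.p\theta.r$ is won if $l.p.r$ is won, by induction on the rank of the latter. If it is a word, then $p\theta=p$. Otherwise, note that $\theta$ does not raise the urgency of any factor and keeps the urgency of choices.

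Suppose the leading factor lies in $l$ or $r$, or is a choice in $p$. Then the corresponding factor leads in $l.p\theta.r$. The same player moves, the successors are $l'.p'.r'$ and $l'.p'\theta.r'$ for the same triples $(l',p',r')$, and the induction hypothesis applies.

Suppose the leading factor is a non-terminal $A$ in $p$. Let $p'$ result from replacing this occurrence by $\df(A)$. By induction, $l.p'\theta.r$ is won. Replacing the resulting occurrence of $\df(A)\theta$ by $A\theta$ gives $l.p\theta.r$, which is won by the assumption.

Taking $p=B$ and using Lemma~\ref{lem:context} yields $B\preceq_OB\theta$. \qed
\end{proof}

\section{Completeness}\label{sec:complete}

The next proposition finishes the proof of Theorem~\ref{thm:main}.

\begin{proposition}[Completeness]
$t\preceq_\OO s$ implies $t\sqsubseteq_\OO s$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:known}, we may assume $t,s\in\NF_h$. Write $t=\Ev h\{\Ad hT_i\mid i\in I\}$. By (L2), we have $s\equiv\Ad h\{\Ev hS_j\mid j\in J\}$, where each $S_j$ is a co-clause of $s$. By Proposition~\ref{prop:char}, all residues of all $[T_i,S_j]$ hold in all $O\in\OO$. Hence (W) gives $\Ad hT_i\sqsubseteq_\OO\Ev hS_j$ for all $i$ and $j$. Using (L1) and~\eqref{eq:single}, we obtain
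\[
t\ \sqsubseteq_\OO\ \Ev h\{\Ev hS_j\}\ \equiv\ \Ev hS_j\qquad\text{for each }j,
\]
and then $t\equiv\Ad h\{t\}\sqsubseteq_\OO\Ad h\{\Ev hS_j\mid j\in J\}\equiv s$. \qed
\end{proof}

We can also say exactly when one objective distinguishes at least as many programs as another. The criterion does not depend on $h$.

\begin{corollary}
Let $O'\neq\emptyset$. Then ${\preceq_O}\subseteq{\preceq_{O'}}$ if and only if there is a word $x$ such that, for all $w\in O'$ and $w'\in\NF_0\setminus O'$, some word $y_{ww'}$ satisfies $xwy_{ww'}\in O$ and $xw'y_{ww'}\notin O$.
\end{corollary}
\begin{proof}
The empty context shows $\Ad1O'\not\preceq_{O'}\Ev1(\NF_0\setminus O')$. If the inclusion holds, this inequality also fails for $O$. Lemma~\ref{lem:exact} and Example~\ref{ex:one} then give the words.

Conversely, let $r=\Ev1\{\Ad1\{y_{ww'}\mid w'\in\NF_0\setminus O'\}\mid w\in O'\}$. For a word $p$, the term $x.p.r$ is won for $O$ if and only if $p\in O'$. For an arbitrary term $p$, the factor $r$ is played only after $p$ has become a word. So $C[t]$ is won for $O'$ if and only if $x.C[t].r$ is won for $O$, and the inclusion follows. \qed
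\end{proof}

\section{Incompleteness}\label{sec:incomplete}

We prove Theorem~\ref{thm:incomplete}. We first solve the recursion-free games for $O=a^*b^*$. Then we build a model of the axioms in which the law fails.

\paragraph{Values.} The minimal DFA of $O$ has states $0<1<2$, which accept $\emptyset$, $b^*$, and $a^*b^*$. Let $M$ be the set of monotone maps $m$ on these states with $m(k)\leq k$ for all $k$. It is ordered pointwise, and $mn$ means first $m$, then $n$. Writing $m$ as $(m(1),m(2))$, its five elements are the actions of the words
\[
\err=(0,0),\quad ab=(0,1),\quad a=(0,2),\quad b=(1,1),\quad\skp=(1,2).
\]
So $M$ is a distributive lattice in which $a\wedge b=ab$. Since the states form a finite chain, the product distributes over non-empty joins and meets in both arguments.

For recursion-free $t$, let $\val(t)\in M$ be the result of evaluating $t$ in $M$, ignoring urgencies. By distributivity, the value of a position of Eve is the join of the values of its successors, and for Adam it is the meet. All plays are finite, since a move replaces a factor by finitely many factors of smaller depth. By well-founded induction, $t$ is won if and only if $\val(t)(2)\geq1$.

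This has two consequences. First, $l.(a\wedge_hb).r$ and $l.a.b.r$ have the same value for all normal forms $l$ and $r$. So $a\wedge_hb\preceq_Oa.b$ by Lemma~\ref{lem:context}. Second, for recursion-free terms,
\begin{equation}\label{eq:val}
t\preceq_Os\quad\text{implies}\quad\val(t)\leq\val(s).
\end{equation}
Indeed, on a term of value $m$, the contexts $\bullet$, $\bullet.a$, and $b.\bullet$ test whether $m(2)\geq1$, $m(2)=2$, and $m(1)=1$. The same word contexts show that each instance of (S) respects $\val$.

\paragraph{The model.} Let $D$ be the distributive lattice freely generated by the \emph{poset} $M$, with insertion $\eta\colon M\to D$. It is finite, and its least element is $\eta(\err)$. Every monotone map from $M$ to a distributive lattice extends uniquely along $\eta$ to a lattice homomorphism. Let $\pi\colon D\to M$ extend the identity.

Define a product on $D$ by extending $\eta(m)\cdot\eta(n)=\eta(mn)$, first in the right argument and then in the left. This product is monotone in both arguments. The maps $F\mapsto F\cdot G$ and $G\mapsto\eta(m)\cdot G$ are lattice homomorphisms. Moreover, $\pi(F\cdot G)=\pi(F)\pi(G)$. This holds on generators and extends, first in $G$ and then in $F$, by distributivity in $M$.

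We interpret terms in $D$. Letters, $\skp$, and $\err$ are mapped through $\eta$, and concatenation is the product. A choice of urgency $h$ is the join or meet in $D$. A choice of urgency below $h$ is the join or meet followed by $\eta\circ\pi$. All operations are monotone, and we interpret the non-terminals by the least fixed point of their definitions. The relation $\sem t\leq\sem s$ is thus a precongruence closed under (L1). It satisfies (F1) and (F2) by the Knaster--Tarski theorem, and it satisfies (E) and (M) by construction.

For the other axioms we use two observations. Terms of urgency below $h$ have their interpretation in $\eta(M)$. And $\pi\sem{\cdot}$ commutes with concatenation and with the choices of every urgency.

Consider an instance of (N), or an instance of (L2)--(L5), (D1), or (D2) with $u<h$. Both sides have urgency below $h$, so it suffices to compare their images under $\pi$. There the axiom is a law of $M$.

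For $u=h$, the axioms (L2)--(L5) hold because $D$ is a finite distributive lattice. Axiom (D2) holds because $F\mapsto F\cdot G$ is a homomorphism. Axiom (D1) holds because its side condition gives $\sem t=\eta(m)$ for some $m$.

Finally, low terms satisfy $\sem t=\eta(\val(t))$. By~\eqref{eq:val} and the remark after it, the model satisfies (S) and all added axioms. So every derivable inequality holds in the model.

The indicator function of $\{a,b,\skp\}\subseteq M$ is monotone. Its extension to $D$ maps $\sem{a\wedge_hb}=\eta(a)\wedge\eta(b)$ to $1$ and $\sem{a.b}=\eta(ab)$ to $0$. Hence $a\wedge_hb\sqsubseteq a.b$ is not derivable. \qed

\section{Complexity}\label{sec:complexity}

We fix $h$ and consider the problem of deciding $t\preceq_Os$. The input consists of the alphabet, two finite terms, and a DFA for $O$.

\begin{theorem}\label{thm:conp}
For every $h\geq2$, the problem is \textup{coNP}-complete for $t,s\in\NF_h$. Hardness holds already for finite objectives and the normal forms of inequalities $\Ad2\{a_1,\dots,a_n\}\preceq_Ob$ with letters $a_i$ and $b$.
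\end{theorem}

For right-separating objectives, \cite{KMW} compares normal forms by a domination preorder that can be evaluated in polynomial time. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time test works for all objectives. For the same reason, the side condition of (W) then has no polynomial-time equivalent.

\begin{theorem}\label{thm:conexp}
For every $h\geq2$, the problem is \textup{coNEXPTIME}-complete for recursion-free terms.
\end{theorem}

\section{Upper Bound}\label{sec:upper}

\paragraph{Normal forms.} We decide $t\not\preceq_Os$ with Proposition~\ref{prop:char}. Guess a clause $T$, a co-clause $S$, and the selections leading to a residue of $[T,S]$. Let $n\geq2$ bound the size of all clauses and co-clauses involved. Then $[T,S]$ has at most $n^2$ triples on each side. A round turns a bound $m$ into $(m^2n)^2$. So every sequent on the way has at most $n^{4^h}$ triples on each side, which is polynomial. We rename the labels to numbers after each step.

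It remains to check that the residue fails in $O$. For each prefix label, guess the reachable DFA state to which its word leads. The last operation was a suffix split, so each suffix label occurs in exactly one triple on each side. For each suffix label, we therefore need one word that is accepted from one known state and rejected from another, where $\err$ leads to a rejecting sink. This is reachability in the product automaton. Hence the complement of the problem is in NP.

\paragraph{Recursion-free terms.} We avoid normalization and let sequents of level $k$ contain arbitrary finite recursion-free terms of urgency at most $k$. For $k\geq1$, define the \emph{$k$-clauses} of a term $p$ by induction on its game tree.
\begin{itemize}
\item If $\urg(p)<k$, the only $k$-clause is $\{p\}$.
\item Otherwise, if Eve moves at $p$, a $k$-clause is a $k$-clause of some successor.
\item Otherwise, a $k$-clause is a union of $k$-clauses, one for each successor.
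\end{itemize}
The \emph{$k$-co-clauses} are defined with the players exchanged. All these sets are non-empty, and their members have urgency below $k$.

Let $\urg(l)<k$ and $\urg(r)\leq k$. As long as $\urg(p)\geq k$, the leading factor of $l.p.r$ is that of $p$. By induction, both equivalences of Lemma~\ref{lem:unfold} hold for $k$-clauses and $k$-co-clauses. The proofs of Lemma~\ref{lem:elim} and Proposition~\ref{prop:char} use only these equivalences and the urgency bound for the terms inside triples. They therefore remain valid when selections at level $k$ use the new notions. The terms assigned to labels are still normal forms.

Each such set consists of positions in the game tree of an input term. It has at most exponential size and can be guessed in exponential time. The algorithm above, with $n$ exponential, puts the complement of the problem in NEXPTIME.

\section{Lower Bound}\label{sec:lower}

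\paragraph{Normal forms.} We reduce from the NP-complete problem of $3$-colouring a loop-free graph $(V,E)$~\cite{GJS}. Let $P=V\times\{1,2,3\}$. Call $(i,c),(j,d)\in P$ \emph{compatible} unless $\{i,j\}\in E$ and $c=d$. The alphabet has letters $[p,q]$ for compatible $p,q\in P$, letters $\bar p$ for $p\in P$, letters $a_i$ for $i\in V$, and a letter $b$. The finite objective
\[
O\ =\ \{[p,q]\,a_i\,\bar p\mid p\in\{i\}\times\{1,2,3\}\}\ \cup\ \{[p,q]\,b\,\bar r\mid r\neq q\}
\]
has a DFA of polynomial size. By Lemma~\ref{lem:exact} and Example~\ref{ex:two}, we have $\Ad2\{a_i\mid i\in V\}\not\preceq_Ob$ if and only if~\eqref{eq:two} has a solution for $w_i=a_i$ and $w=b$.

The first half of~\eqref{eq:two} says that $x_{ij}=[p_{ij},q_{ij}]$ with $p_{ij}\in\{i\}\times\{1,2,3\}$, and that $y_{kij}=\bar p_{ij}$. Given this, the second half says that $p_{ij}=q_{ki}$ for all $i,j,k$. So $p_{ij}$ is an element $p_i$ that does not depend on $j$, and $x_{ij}=[p_i,p_j]$. All these pairs are compatible, so the $p_i$ form a proper colouring. Conversely, a proper colouring gives the solution $x_{ij}=[p_i,p_j]$ and $y_{kij}=\bar p_i$.

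Padding with singleton choices, by~\eqref{eq:single}, puts both terms into $\NF_h$. This proves Theorem~\ref{thm:conp}.

\paragraph{Recursion-free terms.} Three-colourability is NEXPTIME-complete for graphs on $\{0,1\}^n$ whose edge relation is given by a Boolean circuit~\cite{PY}. Introducing a variable for each gate yields a 3-CNF $\varphi$ in $m\geq2n$ variables such that $(v,w)$ is an edge if and only if some $z=vwg\in\{0,1\}^m$ satisfies $\varphi$.

The alphabet consists of five disjoint groups of letters:
\begin{itemize}
\item \emph{queries}, one for each position $1\leq i\leq n$ and one for each conjunct of $\varphi$;
\item the bits $0$ and $1$;
\item three colours;
\item the flags $\mathsf F$, $\mathsf L$, and $\mathsf R$;
\item \emph{answers}, namely $\mathsf{ok}$ and all triples of a position, a bit, and a colour.
\end{itemize}
Consider a word $qzcd$ with a query $q$, bits $z=vwg$, a colour $c$, and a flag $d$. If $q$ is a position $i$, its answer is $(i,v_i,c)$ for $d\in\{\mathsf F,\mathsf L\}$ and $(i,w_i,c)$ for $d=\mathsf R$. If $q$ is a conjunct, its answer is $\mathsf{ok}$ provided that $d=\mathsf F$ or $z$ satisfies $q$. Otherwise it has no answer.

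Let $O$ consist of all such words followed by their answer. A DFA has to remember only the query, a counter, at most three bits, the colour, and the flag, so it has polynomial size. Let $Q$ be the $\wedge_1$-choice over all queries and $K$ the $\vee_2$-choice over the colours. Define
\[
t=Q.(0\wedge_21)^n.0^{m-n}.K.\mathsf F\qquad\text{and}\qquad s=Q.(0\vee_21)^m.K.(\mathsf L\wedge_2\mathsf R).
\]
We claim that $t\preceq_Os$ if and only if the graph is not $3$-colourable. Write $p(z,c,d)=Q.z.c.d$ and $p(v,c)=p(v0^{m-n},c,\mathsf F)$.

Suppose the graph is not $3$-colourable. By Lemma~\ref{lem:context}, it suffices to consider $l\in\NF_1$ and $r\in\NF_2$ for which $l.t.r$ is won. In this game Adam first picks a vertex $v$, and Eve replies with a colour $\chi(v)$ such that $l.p(v,\chi(v)).r$ is won. Some edge $(v,w)$ has $\chi(v)=\chi(w)=c$. Choose $z=vwg$ satisfying $\varphi$.

Two words $qzcd$ with the same answer are equivalent by (S), because the only way to complete them to a word of $O$ is to append that answer. By (D2), (L1), and soundness, $p(z,c,\mathsf L)$ is equivalent for $O$ to $p(v,c)$, and $p(z,c,\mathsf R)$ is equivalent to $p(w,c)$. So Eve wins $l.s.r$ by picking $z$ and $c$.

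Now suppose $\chi$ is a proper colouring. Let
\[
R_v=\{\mathsf{ok}\}\cup\{(i,v_i,\chi(v))\mid1\leq i\leq n\}\quad\text{and}\quad r=\Ev2\{\Ev1R_v\mid v\in\{0,1\}^n\}.
\]
In $p(z,c,d).r$, Eve picks a set $R_v$, Adam picks a query, and Eve has to find its answer in $R_v$. Hence $p(v,\chi(v)).r$ is won for every $v$, and so $t.r$ is won.

To win $s.r$, Eve would need $z=vwg$ and $c$ such that both $p(z,c,\mathsf L).r$ and $p(z,c,\mathsf R).r$ are won. Then $z$ satisfies $\varphi$ and $\chi(v)=c=\chi(w)$, which is impossible. So $s.r$ is lost. This proves Theorem~\ref{thm:conexp}.

\section{Related Work}

The closest work is~\cite{KMW}, and we know of no later treatment of the case it leaves open. The model, the base axioms, their soundness, and normalization are due to its authors. Their completeness proof builds characteristic contexts to the right of the hole. The terms $l_\xi$ and $r_\rho$ in Lemma~\ref{lem:elim} develop this idea. Ours lie on both sides of the hole and are indexed by pairs of positions, and the labels record which of them must be shared.

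Without urgencies, the algebra of choices and composition was axiomatized by Goranko~\cite{Gor} and Venema~\cite{Ven}. These results concern the laws valid on all game boards, rather than those of a given objective. For a given regular language, Kl\'ima and Pol\'ak~\cite{KP} study the canonical lattice automaton and the syntactic lattice algebra. They work with a single layer of joins and meets, which is close to the case $h=1$. The interleaving of several layers does not arise there.

The splits have two relatives. In the sequent calculus for monotone modal logic~\cite{LL}, a modality is removed by pairing one formula from each side. A label acts like such a modality, except that we keep all pairs in one sequent because they share their other label. Passing from labels to pairs also resembles passing from a digraph to its arc graph. The connection between colourings of arc graphs and colourings by sets goes back to Harner and Entringer~\cite{HE} and to Poljak and R\"odl~\cite{PR}. Rorabaugh, Tardif, Wehlau, and Zaguia~\cite{RTWZ} iterate it using lattices of ideals. Lemma~\ref{lem:elim}(a) is an argument of the same kind.

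\section{Conclusion and Future Work}

The contextual preorder of urgency programs has a complete axiomatization for every set of objectives, in which the objectives are consulted only on words. The original axioms do not suffice, and laws of lower urgency do not repair them. The same elimination of contexts gives tight complexity bounds in the absence of recursion.

Two questions remain. We have not classified the objectives for which (S) alone is enough. And our lower bounds leave room for simpler axiom schemes of top urgency that reach the instances of (W) through longer derivations.

\begin{thebibliography}{99}

\bibitem{GJS} Garey, M.R., Johnson, D.S., Stockmeyer, L.: Some simplified NP-complete graph problems. Theoretical Computer Science 1 (1976)

\bibitem{Gor} Goranko, V.: The basic algebra of game equivalences. Studia Logica 75 (2003)

\bibitem{HE} Harner, C.C., Entringer, R.C.: Arc colorings of digraphs. Journal of Combinatorial Theory, Series B 13 (1972)

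\bibitem{KMW} Keskin, E., Meyer, R., van der Wall, S.: Urgency annotations for alternating choices. arXiv:2305.02967 (2023)

\bibitem{KP} Kl\'ima, O., Pol\'ak, L.: Syntactic structures of regular languages. arXiv:1612.06247 (2016)

\bibitem{LL} Lavendhomme, R., Lucas, T.: Sequent calculi and decision procedures for weak modal systems. Studia Logica 66 (2000)

\bibitem{PY} Papadimitriou, C.H., Yannakakis, M.: A note on succinct representations of graphs. Information and Control 71 (1986)

\bibitem{PR} Poljak, S., R\"odl, V.: On the arc-chromatic number of a digraph. Journal of Combinatorial Theory, Series B 31 (1981)

\bibitem{RTWZ} Rorabaugh, D., Tardif, C., Wehlau, D., Zaguia, I.: Iterated arc graphs. arXiv:1610.01259 (2016)

\bibitem{Ven} Venema, Y.: Representation of game algebras. Studia Logica 75 (2003)

\end{thebibliography}

\end{document}
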